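\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\zug}[1]{\langle #1 \rangle}
\newcommand{\val}{\mathit{val}}

\title{Determinacy in Discrete-Bidding Games via Dutch Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a discrete-bidding game, two players repeatedly submit sealed integer bids for the right to move a token on a graph. Aghajohari, Avni, and Henzinger proved that, despite the simultaneous bids, such games are determined under three tie-breaking mechanisms. We give a short proof of their result. For the two deterministic mechanisms, we replace each bidding by an open auction with a descending price. The new game is turn-based, and its winner wins the original game by bidding the price at which he would stop the auction. The argument covers all Borel objectives at once and needs no passage from local to global determinacy. For reachability games with random tie-breaking, we find a pure saddle point of each bidding by inspecting a single column of its matrix.
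\end{abstract}

\section{Introduction}
A game on a graph is {\em determined} if, from every position, one of the players has a strategy that wins against all strategies of the opponent. Turn-based games with Borel objectives are determined~\cite{Mar75}. Games with simultaneous moves need not be, as matching pennies shows.

In {\em bidding games}~\cite{LLPSU99}, every move of the token is sold in a sealed-bid auction, and the buyer pays his bid to the opponent. Develin and Payne~\cite{DP10} introduced the {\em discrete} variant, in which bids are integers and ties matter. Aghajohari, Avni, and Henzinger~\cite{AAH21} showed that some ways of breaking ties destroy determinacy. Their main result \cite[Theorems~4.5, 5.4, and~6.4]{AAH21} is that the following games are determined:
\begin{enumerate}
\item Muller games in which ties are broken by a transducer that is unaware of ties;
\item reachability games in which ties are broken by a fair coin, where determinacy means having a value in pure strategies;
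\item Muller games with the advantage-based tie-breaking of~\cite{DP10}.
\end{enumerate}

Their proof of (1) and (3) has two layers. A case analysis of the matrix of bidding outcomes establishes {\em local determinacy}; for (3), it relies on two monotonicity lemmas of~\cite{DP10}. Local determinacy is then lifted to reachability games, to parity games through cycle-forming games, and finally to Muller games. Their proof of (2) eliminates dominated bids by an induction on the matrix, nested in an induction on the horizon.

Bordais, Bouyer, and Le Roux~\cite{BBR21} later proved a local-to-global theorem for Borel objectives, which applies once every local interaction has been shown to be a determined game form. Avni and Murra~\cite{AM26} use the two layers of~\cite{AAH21} for games with many players. A different route is taken by Avni and Sadhukhan~\cite{AS25}, who compute threshold budgets of parity games with advantage-based tie-breaking by a fixed-point algorithm.

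We prove (1) and (3) with neither layer and without thresholds. We start from Vickrey's classical observation~\cite{Vic61} that a first-price sealed-bid auction is strategically equivalent to a {\em Dutch auction}, in which the price falls until somebody accepts it.

\begin{exa}
Let the budgets of Players~$1$ and~$2$ be $2$ and $1$, and let Player~$1$ win ties. An auctioneer offers the move to Player~$1$ for $2$, then to Player~$1$ for $1$, then to Player~$2$ for $1$, and finally gives it to Player~$1$ for free. Planning to accept the price $1$ has the same effect for Player~$2$ as a sealed bid of $1$: he buys the move exactly when Player~$1$ would pay nothing. The open auction, however, has no simultaneous moves.
\end{exa}

Running such an auction in every round gives a turn-based game, which has a winner. We translate his strategy back, round by round. The translation is the same for both players and never looks at the objective. With a transducer it is immediate. With the advantage, we make three offers at each price and maintain one invariant. For (2), we keep the value iteration used in~\cite{AAH21} and replace the elimination of dominated bids by a one-paragraph lemma.

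The only result that we use without proof is the determinacy of turn-based games. It is used in~\cite{AAH21} as well, and it cannot be avoided, since turn-based games are the special case of (1) with total budget $0$. We are not aware of an earlier use of Vickrey's equivalence to prove determinacy of bidding games.

\section{Preliminaries}
\subsection{Bidding games}
We use the model of~\cite{AAH21}, and write $-i$ for the opponent of Player~$i \in \{1,2\}$. A bidding game $\G$ consists of a finite directed graph $\zug{V,E}$ in which every vertex has a successor, a total budget $N \in \mathbb{N}$, a tie-breaking mechanism, and an objective $\alpha \subseteq V^\omega$. A {\em configuration} $\zug{v,B_1,B_2,s}$ lists the vertex of the token, the budgets $B_1,B_2 \in \mathbb{N}$ with $B_1+B_2=N$, and the state $s$ of the mechanism.

In a {\em round}, the players simultaneously choose bids $b_i \in \{0,\ldots,B_i\}$. The higher bidder wins the bidding, pays his bid to the opponent, and moves the token to a successor of $v$. If $b_1=b_2$, the winner is chosen by one of the following mechanisms.
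\begin{description}
\item[Transducer-based.] There is a finite set of states, and the tie goes to Player~$\Gamma(s)$, for a fixed labeling $\Gamma$ of the states. The transducer is {\em unaware of ties}: after any round in which Player~$j$ wins with bid $p$ and moves to $u$, its new state is $\Delta(s,\zug{u,j,p})$, for a fixed function $\Delta$.
\item[Random-based.] A fair coin picks the winner. There is no state.
\item[Advantage-based.] The state $s \in \{1,2\}$ names the player who holds the {\em advantage}. On a tie, he either {\em spends} it, in which case he wins the bidding and the advantage passes to the opponent, or {\em concedes} the bidding and keeps it. Without a tie, the advantage stays where it is.
\end{description}

\subsection{Strategies, objectives, and determinacy}
A {\em strategy} prescribes each decision of a player as a function of the history, which includes the past bids of both players. All strategies are pure. Player~$1$ wins a play if the path of the token is in $\alpha$, and otherwise Player~$2$ wins it. A {\em reachability} objective consists of the paths that visit a set $T \subseteq V$. In a {\em Muller} objective, membership depends only on the set of vertices visited infinitely often; B\"uchi and parity objectives are special cases. All of these are Borel sets.

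\begin{defi}[Determinacy]
A game without coin tosses is {\em determined} if from every configuration one of the players has a strategy that wins against every strategy of the opponent. A game with coin tosses is {\em determined} if $\val_1(c)=\val_2(c)$ for every configuration $c$, where
\[
\val_1(c)=\sup_{\sigma_1}\inf_{\sigma_2}{\Pr}_c^{\sigma_1,\sigma_2}[\alpha],
\qquad
\val_2(c)=\inf_{\sigma_2}\sup_{\sigma_1}{\Pr}_c^{\sigma_1,\sigma_2}[\alpha],
\]
and $\sigma_i$ ranges over the pure strategies of Player~$i$. Note that $\val_1 \le \val_2$ always holds.
\end{defi}

A game is {\em turn-based} if in each position a single player chooses the next position.

\begin{thm}[\cite{Mar75}]
\label{thm:martin}
In a two-player turn-based game on a finite graph in which the plays won by Player~$1$ form a Borel set, from every position one of the players has a winning strategy.
\end{thm}

\section{A Framework Based on Dutch Auctions}
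\label{sec:dutch}
Fix an initial configuration of a bidding game $\G$ with a Borel objective $\alpha$ and with transducer-based or advantage-based tie-breaking.

\subsection{The Dutch game}
An {\em offer} invites a specified player to buy the next move for a specified price within his budget. It also specifies how the state of the mechanism is updated if he does so. In Sections~\ref{sec:trans} and~\ref{sec:adv} we attach a finite list of offers to each configuration. The last two offers of a list are always addressed to different players, and we call these two offers {\em binding}.

\begin{defi}[Dutch game]
The {\em Dutch game} $\D$ has the configurations and the objective of $\G$. In each round, the offers of the current list are made in order until one is accepted. The addressee of an offer accepts or declines it, but he cannot decline a binding offer. The player who accepts pays the price to his opponent and moves the token, and the state is updated.
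\end{defi}

The very last offer is never reached. It is there so that each player has a binding offer.

The game $\D$ is turn-based and has finitely many positions. Every round ends, so the path of the token is a continuous function of the play, and the plays won by Player~$1$ form a Borel set. By Theorem~\ref{thm:martin}, some Player~$i$ has a winning strategy $\sigma$ in $\D$ from the initial configuration. (If $\alpha$ is a Muller objective, then $\D$ is a finite Muller game, and the older theorem of B\"uchi and Landweber~\cite{BL69} suffices.) We will show that the same player wins $\G$.

\subsection{From offers to bids}
While playing $\G$, Player~$i$ builds a {\em shadow} play of $\D$ with the same vertices and budgets as the {\em real} play. Intuitively, he treats both sealed bids as plans to accept an offer. He plays each round as follows, taking offers from the list of the current shadow configuration.
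\begin{enumerate}
\item Let $e$ be the first offer to him that is binding, or that $\sigma$ accepts when all earlier offers of the round have been declined. He bids the price of $e$.
\item Once the real bidding is resolved, he picks an offer $e'$ to Player~$-i$ whose price is the bid of Player~$-i$. He closes the shadow auction on the earlier of $e$ and $e'$: that offer is accepted, and all offers before it are declined.
\item If he won the real bidding, he moves the token in both plays as $\sigma$ prescribes. Otherwise, he copies the opponent's move to the shadow play.
\end{enumerate}
It remains to say how he picks $e'$ and how he decides the ties that are his to decide. Step~3 requires that these choices make the round {\em faithful}, meaning that the earlier of $e$ and $e'$ is addressed to the winner of the real bidding.

\begin{lem}
\label{lem:shadow}
If Player~$i$ can make every round faithful, then he wins $\G$.
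\end{lem}
\begin{proof}
Suppose that so far the shadow play is consistent with $\sigma$ and has the same vertices and budgets as the real play. Then the bid in Step~1 is legal. The earlier of $e$ and $e'$ is not the last offer, so Step~2 declines no binding offer. By the choice of $e$, the strategy $\sigma$ declines all offers to Player~$i$ before $e$, and accepts $e$ if it is reached. So the shadow auction is consistent with $\sigma$. By faithfulness, the same player buys the move in both plays, and in both he pays his real bid and moves to the same vertex.

By induction, the real path of the token is the path of a play of $\D$ that is consistent with $\sigma$. Hence Player~$i$ wins.
\end{proof}

\section{Transducer-Based Tie-Breaking}
\label{sec:trans}
A Dutch auction reveals the winner and his bid, and a transducer that is unaware of ties needs to know nothing else about the bidding.

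\begin{thm}
\label{thm:trans}
Bidding games with Borel objectives, in which ties are broken by a transducer that is unaware of ties, are determined.
\end{thm}
\begin{proof}
Let $\zug{j,p}$ denote the offer to Player~$j$ at price $p$. If he accepts it and moves to $u$, the state $s$ becomes $\Delta(s,\zug{u,j,p})$. In state $s$, we list
\[
\zug{\Gamma(s),p},\quad \zug{-\Gamma(s),p} \qquad\text{for } p=N,N-1,\ldots,0,
\]
omitting offers that exceed the budget of the addressee.

Suppose that a round starts from the same configuration in both plays. If the opponent bids $b'$, Player~$i$ picks $e'=\zug{-i,b'}$. The earlier of $e$ and $e'$ is the one with the higher price or, if the prices are equal, the one addressed to Player~$\Gamma(s)$. So the round is faithful. The transducer reads the same letter in both plays, so the next round again starts from the same configuration. Lemma~\ref{lem:shadow} applies.
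\end{proof}

\section{Random-Based Tie-Breaking}
With coin tosses we work with winning probabilities, and again look at prices from the top down. In the next lemma, $x_a$ stands for the payoff of Player~$1$ when he buys the move for $a$, and $y_b$ for his payoff when Player~$2$ buys it for $b$. No monotonicity of these numbers is assumed.

Viewed as a Dutch auction, a bidding is a stopping game. The lemma is then a finite instance of the known fact that zero-sum stopping games have pure equilibria when the payoff for stopping together lies between the two payoffs for stopping alone; see~\cite{Guo20,CLN23}. We give a direct proof, based on the highest price that Player~$2$ is willing to pay. Highest acceptable prices are also used in~\cite{BG+26}, for continuous bidding with a bounded horizon.

\begin{lem}
\label{lem:saddle}
For real numbers $x_0,\ldots,x_{B_1}$ and $y_0,\ldots,y_{B_2}$, define a matrix with rows $0\le a\le B_1$ and columns $0\le b\le B_2$ by
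\[
M(a,b)=
\begin{cases}
x_a & \text{if } a>b,\\
(x_a+y_a)/2 & \text{if } a=b,\\
y_b & \text{if } a<b.
\end{cases}
\]
Then $\max_a\min_b M(a,b)=\min_b\max_a M(a,b)$.
\end{lem}
\begin{proof}
Let $r$ be the right-hand side. It suffices to find a row whose entries are all at least $r$. Let $p$ be the largest index with $y_p<r$, or $p=0$ if there is none. By the definition of $r$, some row $a$ has $M(a,p)\ge r$, and we show that this row works. We have $a\ge p$, since otherwise $p>0$ and $M(a,p)=y_p<r$. Hence $M(a,b)=y_b\ge r$ for all $b>a$. For the entries with $b\le a$, there are two cases.
\begin{itemize}
\item If $a>p$, then $x_a=M(a,p)\ge r$. The diagonal entry, if the row has one, is the average of $x_a\ge r$ and $y_a\ge r$.
\item If $a=p$, the diagonal entry is at least $r$ by the choice of $a$. If there are entries to its left, then $p>0$, so $y_p<r$, and these entries equal $x_p=2M(p,p)-y_p>r$.\qedhere
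\end{itemize}
\end{proof}

The rest is standard value iteration.

\begin{thm}
\label{thm:random}
Bidding games with a reachability objective and random-based tie-breaking are determined.
\end{thm}
\begin{proof}
Let $T$ be the target set. For a function $f$ from configurations to $[0,1]$ and a configuration $c=\zug{v,B_1,B_2}$, let $M^f_c$ be the matrix of Lemma~\ref{lem:saddle} for
\[
x_a=\max_{(v,u)\in E} f(u,B_1-a,B_2+a),
\qquad
y_b=\min_{(v,u)\in E} f(u,B_1+b,B_2-b).
\]
Let $(Ff)(c)$ be $1$ if $v\in T$, and the common value in Lemma~\ref{lem:saddle} otherwise. A player plays {\em $f$-greedily} at $c$ if he bids a row (for Player~$1$) or a column (for Player~$2$) of $M^f_c$ that guarantees this common value and, upon winning, moves to a successor that attains the maximum in $x_a$ or the minimum in $y_b$, respectively. When $v\notin T$, doing so makes the expectation of $f$ at the next configuration at least $(Ff)(c)$ in the case of Player~$1$, and at most $(Ff)(c)$ in the case of Player~$2$, whatever the opponent does.

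Let $f_0(c)$ be $1$ if $v\in T$ and $0$ otherwise, and let $f_{n+1}=Ff_n$. The operator $F$ is monotone and continuous, and $f_0\le f_1$. So the functions $f_n$ increase to a limit $g$ with $Fg=g$.

Let Player~$1$ play greedily for $f_{n-1},\ldots,f_0$ in the first $n$ rounds. By induction on $n$, against every strategy, $T$ is reached from $c$ within $n$ rounds with probability at least $f_n(c)$. Thus $\val_1(c)\ge g(c)$.

Let Player~$2$ always play $g$-greedily. By induction on $n$, using $f_0\le g$ and $Fg=g$, against every strategy, $T$ is reached from $c$ within $n$ rounds with probability at most $g(c)$. Letting $n\to\infty$ gives $\val_2(c)\le g(c)\le\val_1(c)$.
\end{proof}

\section{Advantage-Based Tie-Breaking}
\label{sec:adv}
At each price, the holder of the advantage may buy ahead of his opponent by giving up the advantage, or after his opponent while keeping it. This follows the order $0<0^*<1<1^*<\cdots$ of~\cite{DP10}, which is also used for bids in~\cite{AS25}. In the real game, however, the advantage changes hands only on a tie. So Player~$i$ may give it up in the shadow play and still have it in the real one. He then pretends not to have it, and spends it at the next tie as though the opponent had conceded. This device comes from the proof of \cite[Lemma~3.1]{DP10}.

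\begin{thm}
\label{thm:adv}
Bidding games with Borel objectives and advantage-based tie-breaking are determined.
\end{thm}
\begin{proof}
When Player~$s$ holds the advantage, we list
\[
\zug{s,p}^*,\quad \zug{-s,p},\quad \zug{s,p} \qquad\text{for } p=N,N-1,\ldots,0,
\]
again omitting offers that exceed the budget of the addressee. Accepting a starred offer passes the advantage to the opponent. The other offers, which we call {\em plain}, leave it in place. Player~$i$ maintains the following invariant, which holds initially.
\begin{quote}
If Player~$i$ holds the advantage in the shadow play, he holds it in the real play.
\end{quote}
When a real tie is his to decide, he concedes if he holds the shadow advantage and $e$ is plain, and otherwise he spends the advantage. If the opponent bids $b'$, then Player~$i$ picks
\[
e'=
\begin{cases}
\zug{-i,b'}^* & \text{if the opponent spent the real advantage in this round,}\\
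\zug{-i,b'} & \text{otherwise.}
\end{cases}
\]
In the first case, the invariant implies that the opponent holds the shadow advantage, so the starred offer is on the list.

\smallskip\noindent{\em The round is faithful.} If the bids differ, the offer with the higher price comes first. Suppose that they are equal, and consider the three places in the list at this price.
\begin{itemize}
\item If Player~$i$ holds the shadow advantage, then $e'$ is in the middle, and by the invariant he decides the real tie. He wins it exactly when $e$ is starred, that is, when $e$ precedes $e'$.
\item If the opponent holds the shadow advantage, then $e$ is in the middle, and Player~$i$ does not concede. So the opponent wins the real tie exactly when he spends the real advantage, that is, when $e'$ is starred and precedes $e$.
\end{itemize}

\noindent{\em The invariant is preserved.} Suppose that Player~$i$ holds the shadow advantage after the round. If he has just received it, then $e'$ was starred, so he has just received the real advantage too. Otherwise, he started the round with the advantage in both plays, and a plain offer was accepted. From such a start he spends the real advantage only on a tie with $e$ starred, and then the starred offer $e$ would have been accepted. So he still holds it.

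The theorem now follows from Lemma~\ref{lem:shadow}.
\end{proof}

\begin{rem}
The two plays may disagree about the advantage, so it matters that the objective depends only on the path of the token. Indeed, let both budgets be $1$, and suppose that the holder's goal were to get rid of the advantage in the first round. He could do so exactly when the bids are equal, which is matching pennies. In particular, a round with advantage-based tie-breaking need not be a determined game form in the sense of~\cite{BBR21}.
\end{rem}

\section{Discussion and Future Work}
Theorems~\ref{thm:trans}, \ref{thm:random}, and~\ref{thm:adv} give the three determinacy theorems for bidding games of~\cite{AAH21}, the first and the last for all Borel objectives. The proof also suggests why awareness of ties is harmful, as in the counterexamples of~\cite{AAH21}. A Dutch auction closes before the losing bid is revealed, so it cannot tell a transducer whether there was a tie.

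The proofs of Theorems~\ref{thm:trans} and~\ref{thm:adv} use only that the budget update is determined by the current budgets, the winner, and his bid. They therefore apply unchanged when the winning bid is paid to a bank. Our proof for random tie-breaking, like the original one, goes through values and treats reachability objectives only. It would be interesting to find a translation of strategies for this mechanism that is also independent of the objective.

\end{document}
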